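# Exponential ergodicity and the sharp Newtonian limit for relativistic Langevin particles with singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For relativistic Langevin particles with multiplicative noise and singular repulsion, Duong, Nguyen and Tao obtained algebraic mixing rates. They required a large speed of light $c$ and, for two or more particles, excluded logarithmic and Lennard-Jones interactions. We prove exponential mixing for every $c$ and all these interactions, with constants that are uniform as $c\to\infty$. We also show that the Newtonian limit has exact order $c^{-2}$. Under mild extra hypotheses, this rate holds in total variation uniformly in large times, and pathwise in every $L^n$.

## 1. Setting and results

### 1.1 The model

Fix $N,d\ge1$ and an arbitrary $\varepsilon_0\in(0,\infty)$. Let $\varepsilon=c^{-2}\in[0,\varepsilon_0]$. For $z\in\mathbb R^d$ put $\langle z\rangle=(1+|z|^2)^{1/2}$ and
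$$\gamma(z)=\sqrt{1+\varepsilon|z|^2},\qquad k_\varepsilon(z)=\frac{|z|^2}{1+\gamma},\qquad \Sigma(z)=\gamma^{-1/2}\Big(I+\frac{\varepsilon\, z\otimes z}{1+\gamma}\Big).$$
For $\varepsilon>0$, $k_\varepsilon=(\gamma-1)/\varepsilon$ is the relativistic kinetic energy. The matrix $\Sigma^2=\gamma^{-1}(I+\varepsilon z\otimes z)$ is the diffusion matrix of Dunkel and Hänggi [DH].

For $y\in(\mathbb R^d)^N$ and a pair $e=(i,j)$ with $i<j$, write $y_e=y_i-y_j$. For $N=1$ we follow [DNT] and place the singularity at the origin: there is a single index $e$, and $y_e=y_1$. Set
$$r_e=|q_e|,\qquad \rho(q)=\min(1,\min_e r_e),\qquad V(q)=\sum_iU(q_i)+\sum_eG(q_e),$$
$$K_\varepsilon(p)=\sum_ik_\varepsilon(p_i),\qquad H_\varepsilon=K_\varepsilon+V,\qquad \gamma_i=\gamma(p_i),\qquad v_i=\nabla k_\varepsilon(p_i)=p_i/\gamma_i.$$
The state space is $\mathbb X=\mathcal O\times\mathbb R^{Nd}$, where $\mathcal O$ is a connected component of $\{\rho>0\}$. We study the process $X^\varepsilon=(q,p)$ solving
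$$dq=v\,dt,\qquad dp=(-\nabla V-Dv+\operatorname{div}_pD)\,dt+\sqrt2\,\sigma\,dW, \tag{1}$$
where $\sigma=\operatorname{diag}\big(\Sigma(p_i)A(q_i)^{1/2}\big)$ and $D=\sigma\sigma^T$.

The choice $A=I$ gives exactly the relativistic model of [DNT]. The choice $\varepsilon=0$ gives their classical model with state-dependent friction, after the mass is scaled out.

We always assume the following.

* **(U)** $U$ is smooth and, for some $\lambda>0$, $|\nabla U(z)|\le C\langle z\rangle^\lambda$ and $z\cdot\nabla U(z)\ge C^{-1}|z|^{\lambda+1}-C$.
* **(G)** $G$ is smooth and even on $\mathbb R^d\setminus\{0\}$ and, for some $a>0$, $\beta\ge1$ and $0\le\beta'<\beta$,
$$\big|\nabla G(z)+a\,z|z|^{-\beta-1}\big|\le C(1+|z|^{-\beta'}).$$
* **(A)** $A$ is a smooth field of symmetric matrices with $C^{-1}I\le A\le CI$.

Conditions (U) and (G) are weaker than those of [DNT], where $\lambda\ge1$ and $\beta$ is called $\beta_1$. The logarithmic, three-dimensional Coulomb and Lennard-Jones potentials have $\beta=1,2,13$ respectively. Only where stated do we also use

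* **(H)** $|\nabla^2U(z)|\le C\langle z\rangle^{2\lambda}$, $\ |\nabla^2G(z)|\le C(1+|z|^{-\beta-1})$, and $|\nabla A|\le C$.

Let $P^\varepsilon_t$ be the semigroup of (1) and $\pi_\varepsilon\propto e^{-H_\varepsilon}dq\,dp$ the Gibbs probability measure. For a signed measure, write $\|\mu\|_w=\int w\,d|\mu|$ and $\|\mu\|=|\mu|(\mathbb X)$.

### 1.2 Best previously known results

For the singular relativistic model, the best results I know are those of Duong, Nguyen and Tao [DNT, Theorems 1.3 and 1.4].

* **Mixing.** For each $r$, the convergence rate is $(1+t)^{-r}$, provided $c$ is large depending on $r$. If $N\ge2$, they need $1<\beta\le2$. The constants depend on $c$.
* **Newtonian limit.** On bounded time intervals, $X^\varepsilon\to X^0$ in probability if $N\ge2$, and in $L^n$ if $N=1$. A rate, $\varepsilon^{1/2}$, is obtained only for truncated coefficients.

The mixing rates obtained for the variants with additive noise [DN] and with memory [BDN] are also algebraic. For one particle without singular forces, exponential decay is proved in [C, AT], and the Newtonian limit is studied in [FC].

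Chen, Grothaus and Pfohl [CGP] prove $L^2$ decay for general kinetic energies and singular potentials. They assume essential m-dissipativity, uniform ellipticity of $D$ (false here for $d\ge2$ and $\varepsilon>0$), and a Hessian condition that excludes logarithms. For $\varepsilon=0$, exponential ergodicity is known [HeM, LM, CHSG], also with state-dependent friction [DNT, Theorem 1.1].

### 1.3 New results

**Theorem 1 (exponential ergodicity, uniformly in $c$).** For every $\varepsilon\in[0,\varepsilon_0]$, $\pi_\varepsilon$ is the unique invariant probability measure of (1).

(a) Let $\theta\in(0,1)$ and $w=e^{\theta H_\varepsilon}$. There are $C,\kappa>0$, independent of $\varepsilon$, such that
$$\|\mu P^\varepsilon_t-\pi_\varepsilon\|_w\le Ce^{-\kappa t}\|\mu-\pi_\varepsilon\|_w$$
for all $t\ge0$ and all probability measures $\mu$ with $\mu(w)<\infty$.

(b) With constants independent of $\varepsilon$, $\ \|P_t^\varepsilon f-\pi_\varepsilon(f)\|_{L^2(\pi_\varepsilon)}\le Ce^{-\kappa t}\|f\|_{L^2(\pi_\varepsilon)}$.

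(c) Exponential weights are necessary. If $\varepsilon>0$ and $\|P_t^\varepsilon(x,\cdot)-\pi_\varepsilon\|\le M(x)e^{-\kappa t}$ for all $t$ and $x$, then $M(q,p)\ge C^{-1}\exp(\kappa\sqrt\varepsilon\max_i|q_i|)$.

The range of $\theta$ is maximal, since $\pi_\varepsilon(e^{H_\varepsilon})=\infty$. At $\varepsilon=0$, for smooth friction, Theorem 1 also extends [DNT, Theorem 1.1] to exponential weights, to $L^2$, and to subquadratic confinement.

*Remark.* The algebraic estimate in [DNT, Theorem 1.3] is printed with the same weight on both sides. Iterating it would give exponential decay, which (c) rules out for the polynomial weights constructed there. I therefore read it as the total variation bound that their proof yields. Part (a) implies the printed statement, with an exponential weight.

**Theorem 2 (Newtonian limit, uniformly in time).** Assume (H). If $d=\beta=1$, assume also $a>1/2$. For every compact $\mathcal K\subset\mathbb X$ and $t_0>0$ there are $C,\kappa>0$ such that
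$$\big\|\big(P^\varepsilon_t(x,\cdot)-\pi_\varepsilon\big)-\big(P^0_t(x,\cdot)-\pi_0\big)\big\|\le C\varepsilon e^{-\kappa t} \tag{2}$$
for all $x\in\mathcal K$, $t\ge t_0$ and $\varepsilon\in[0,\varepsilon_0]$. Moreover,
$$\lim_{\varepsilon\to0}\varepsilon^{-1}\|\pi_\varepsilon-\pi_0\|=\tfrac18\int\Big|\sum_i|p_i|^4-Nd(d+2)\Big|\,d\pi_0>0. \tag{3}$$
Hence $\sup_{t\ge t_0}\|P^\varepsilon_t(x,\cdot)-P^0_t(x,\cdot)\|$ has exact order $c^{-2}$.

**Theorem 3 (pathwise Newtonian limit).** Let $X^\varepsilon$ and $X^0$ have the same starting point and the same Brownian motion. Fix $T>0$ and put $\mathcal D_\varepsilon=\sup_{t\le T}|X_t^\varepsilon-X^0_t|$.

(a) For every $n\ge1$, $\mathbb E\mathcal D_\varepsilon^n\to0$ as $\varepsilon\to0$. Furthermore,
$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\mathbb P(\mathcal D_\varepsilon>M\varepsilon)=0,\qquad \liminf_{\varepsilon\to0}\varepsilon^{-1}\mathbb E\mathcal D_\varepsilon>0 .$$

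(b) If $\beta>1$ and (H) holds, then $(\mathbb E\mathcal D_\varepsilon^n)^{1/n}\le C_n\varepsilon$ for every $n\ge1$.

All constants may depend on $N$. The additive-noise model and the small-mass limit are not treated here.

Below, $C$ and the exponent $m$ may change from line to line, but never depend on $\varepsilon$. We often drop the index $\varepsilon$.

## 2. Preliminaries

### 2.1 Elementary bounds

Integrate (U) and (G) along rays, and add a constant to $V$ so that $V\ge1$. This gives
$$V\asymp\langle q\rangle^{\lambda+1}+\begin{cases}\rho^{1-\beta},&\beta>1,\\ \log(1/\rho),&\beta=1,\end{cases}\qquad |\nabla V|\le C(\langle q\rangle^\lambda+\rho^{-\beta}). \tag{4}$$
If $\beta=1$, then $G(z)=a\log(1/|z|)+O(1)$ near $0$, so
$$V\ge C^{-1}\langle q\rangle^{\lambda+1}+a\log(1/\rho)-C. \tag{5}$$
Also $H_{\varepsilon_0}\le H_\varepsilon\le H_0$, and $H_{\varepsilon_0}$ has compact sublevel sets in $\mathbb X$.

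Put $\mathcal E=p\cdot v=\sum_i|p_i|^2/\gamma_i$. Then
$$K\le\mathcal E\le2K,\qquad \gamma_i+|p|\le C(1+\mathcal E),\qquad |p||v|\le N\mathcal E,\qquad p_e\cdot v_e\ge0. \tag{6}$$
The second bound uses $\gamma=1+\varepsilon k_\varepsilon$. The third holds because $|v_i|$ increases with $|p_i|$. The fourth is convexity of $k_\varepsilon$.

Directly from the definitions,
$$\Sigma z=\gamma^{1/2}z,\quad \|\Sigma\|=\gamma^{1/2},\quad |\nabla\Sigma|\le C\sqrt\varepsilon\,\gamma^{-1/2},\quad \gamma^{-3}I\le\nabla^2k_\varepsilon\le\gamma^{-1}I,\quad \sqrt\varepsilon|v_i|<1.$$
Therefore
$$v\cdot Dv\ge C^{-1}\mathcal E,\qquad |D|+|Dv|\le C(1+\mathcal E),\qquad |\operatorname{div}_pD|+|\operatorname{div}_p(Dv)|\le C. \tag{7}$$

The entries of $v$, $\sigma$, $D$ and $(\nabla^2K)^{-1}$ are polynomials in $\varepsilon$, $p$, $\gamma_i^{-1/2}$ and $(1+\gamma_i)^{-1}$, whose coefficients are bounded functions of $q$. This class is stable under $\partial_\varepsilon$ and $\nabla_p$. We conclude:

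**(P)** These entries, and each of their $p$-derivatives, are $O(\langle p\rangle^m)$ and differ from their values at $\varepsilon=0$ by $O(\varepsilon\langle p\rangle^m)$.

### 2.2 The process

The generator of (1) is
$$L_\varepsilon f=v\cdot\nabla_qf-\nabla V\cdot\nabla_pf+e^{H}\operatorname{div}_p(e^{-H}D\nabla_pf).$$
Write $\Gamma(f,g)=\nabla_pf\cdot D\nabla_pg$ and $\Gamma(f)=\Gamma(f,f)$. Then $Le^f=e^f(Lf+\Gamma(f))$ and $LH=-v\cdot Dv+\operatorname{div}_p(Dv)$. By (7), for $\theta\in(0,1)$,
$$\theta LH+\theta^2\Gamma(H)\le C-C^{-1}\theta(1-\theta)\mathcal E. \tag{8}$$
Thus $e^{-Ct+\theta H(X_t)}$, stopped on leaving any compact set, is a supermartingale. Hence (1) has a unique global strong solution in $\mathbb X$, and
$$P_te^{\theta H}\le e^{Ct}e^{\theta H},\qquad \mathbb P_x\Big(\sup_{t\le T}H(X_t)\ge R\Big)\le e^{CT+H(x)/2-R/2}. \tag{9}$$
The coefficients are smooth in $(\varepsilon,x)$. By localization, $X_t^\varepsilon$ is therefore continuous in probability as a function of $\varepsilon$ and the starting point.

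The noise vector fields span the $p$-directions. Their brackets with the drift have $q$-components given by the invertible matrix $\nabla^2K\,\sigma$. So the parabolic Hörmander condition holds, and we use two classical consequences [Hö, IK]:

* $\partial_t-L$ is hypoelliptic.
* $P_t(x,dy)=h_t(x,y)\pi(dy)$, where $h$ is smooth on $(0,\infty)\times\mathbb X^2$ and $\partial_th=L_xh$.

For bounded measurable $f$, the function $P_tf$ is continuous by Scheffé's lemma and solves $\partial_tu=Lu$ in distributions. It is therefore smooth for $t>0$.

Write $\bar x=(q,-p)$ and $\bar f(x)=f(\bar x)$. We claim that
$$h_t(x,y)=h_t(\bar y,\bar x). \tag{10}$$
Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ with $\chi=1$ on $[0,1]$, and put $\chi_j=\chi(H/j)$. Define $L^{(j)}$ by multiplying the Hamiltonian part of $L$ by $\chi_j$ and replacing $D$ by $\chi_j^2D$. Its SDE has smooth compactly supported coefficients, so its semigroup preserves $C_c^\infty(\mathbb X)$.

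The Hamiltonian field annihilates $H$, and $D$ is even in $p$. Integration by parts therefore gives $\pi(gL^{(j)}f)=\pi(\bar fL^{(j)}\bar g)$ for $f,g\in C_c^\infty$. It follows that $\pi\big(\overline{P^{(j)}_s\bar g}\,P^{(j)}_{t-s}f\big)$ is constant in $s$. The modified process agrees with $X$ until $H$ reaches $j$. Letting $j\to\infty$ gives $\pi(gP_tf)=\pi(\bar fP_t\bar g)$, which is (10).

In particular $\int h_t(x,y)\pi(dx)=1$, so $\pi$ is invariant.

## 3. The Lyapunov estimate

Exponentials of a corrected Hamiltonian were used for classical singular dynamics in [HeM, LM]. The corrector of Lu and Mattingly is built from the unit vectors $q_e/r_e$. In the relativistic case it produces an error of size $|p||v|/r_e$ with no sign, because $p_e$ and $v_e$ are not parallel.

We use $q_e\log(1+1/r_e)$ instead. The unbounded part of its derivative is a multiple of the identity, so it only meets the nonnegative quantity $p_e\cdot v_e$.

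The next lemma extends inequalities for power functions from [LM, DN].

**Lemma 4.** Let $\phi:(0,\infty)\to(0,\infty)$ be smooth and bounded, with $0\le\phi'(r)\le\phi(r)/r$. Put $F(z)=\phi(|z|)z/|z|$ and $F(0)=0$. Define the bounded vector field $B(q)$ by $B\cdot y=\sum_eF(q_e)\cdot y_e$ for all $y$. Then
$$-B\cdot\nabla V\ge\frac a2\sum_e\phi(r_e)r_e^{-\beta}-C\langle q\rangle^\lambda .$$

*Proof.* The map $F$ is monotone. Indeed, for $z,z'\neq0$, Cauchy–Schwarz gives
$$(F(z)-F(z'))\cdot(z-z')\ge(\phi(|z|)-\phi(|z'|))(|z|-|z'|)\ge0,$$
and the case $z'=0$ is trivial.

Next, $|F(z)-F(z')|\le5\phi(r)$, where $r=|z-z'|$. If $|z|\le2r$, this follows from $\phi(2r)+\phi(3r)\le5\phi(r)$. Otherwise the segment $[z,z']$ avoids the ball of radius $r$ about $0$, and $\|\nabla F\|\le\phi(r)/r$ on it.

For $N\ge2$ and $e=(i,k)$,
$$B_e=\sum_{j=1}^N\big[F(q_i-q_j)-F(q_k-q_j)\big].$$
In each summand the two arguments differ by $q_e$, and the summand $j=k$ equals $F(q_e)$. Hence
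$$B_e\cdot q_e\ge r_e\phi(r_e),\qquad |B_e|\le5N\phi(r_e).$$
Both bounds are trivial for $N=1$. By (G),
$$-B_e\cdot\nabla G(q_e)\ge\phi(r_e)\big(ar_e^{-\beta}-C-Cr_e^{-\beta'}\big)\ge\tfrac a2\phi(r_e)r_e^{-\beta}-C.$$
Sum over $e$, and use $|B_i\cdot\nabla U(q_i)|\le C\langle q\rangle^\lambda$. ∎

Define
$$\Lambda(q)=\langle q\rangle^\lambda+\sum_er_e^{1-\beta}\log(1+1/r_e).$$
By (4), $\Lambda\to\infty$ as $V\to\infty$. This includes the case $\beta=1$.

**Lemma 5.** There is a bounded smooth vector field $Z$ on $\mathcal O$, independent of $\varepsilon$, such that $\psi=p\cdot Z(q)$ satisfies
$$L\psi\le-C^{-1}\Lambda+C(1+\mathcal E),\qquad |\psi|+|\Gamma(H,\psi)|+\Gamma(\psi)\le C(1+\mathcal E).$$

*Proof.* Take $\phi(r)=r\log(1+1/r)$ in Lemma 4. This is admissible, because $\phi\le1$ and $\phi'=\log(1+1/r)-1/(1+r)\ge0$. With $r=|z|$,
$$\nabla F(z)=\log(1+1/r)\,I-\frac1{1+r}\,\frac{z\otimes z}{r^2}.$$
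By (6),
$$v\cdot\nabla_q(p\cdot B)=\sum_ep_e\cdot\nabla F(q_e)v_e\ge-\sum_e|p_e||v_e|\ge-C\mathcal E. \tag{11}$$

Let $S_i=q_i/\langle q_i\rangle$. The map $z\mapsto z/\langle z\rangle$ is 1-Lipschitz. So $v\cdot\nabla_q(p\cdot S)\le\mathcal E$ and $|S_e|\le\min(r_e,2)$. By (U) and (G),
$$S\cdot\nabla V\ge C^{-1}\langle q\rangle^\lambda-C-C\sum_er_e^{1-\beta}.$$

Put $Z=MS-B$, with $M$ large enough to absorb the term $C\langle q\rangle^\lambda$ in Lemma 4. For this fixed $M$,
$$CMr^{1-\beta}\le\tfrac a4r^{1-\beta}\log(1+1/r)+C_M\qquad(r>0).$$
Hence $Z\cdot\nabla V\ge C^{-1}\Lambda-C$. By (11), $v\cdot\nabla_q\psi\le C\mathcal E$. Finally,
$$L\psi=v\cdot\nabla_q\psi-Z\cdot\nabla V+Z\cdot(\operatorname{div}_pD-Dv),\qquad\Gamma(H,\psi)=Z\cdot Dv,\qquad\Gamma(\psi)=Z\cdot DZ.$$
The claims now follow from (6) and (7). ∎

To obtain exactly the weight $e^{\theta H}$, we switch the corrector on and off in time.

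**Proposition 6.** Let $\theta\in(0,1)$ and $w=e^{\theta H}$. There is $C_1$ such that $P_nw\le\frac12w+C_1$ for all integers $n\ge1$ and all $\varepsilon\in[0,\varepsilon_0]$.

*Proof.* For $t\in[0,1]$ let $\Psi=\theta H+\delta\,t(1-t)\psi$. By (8) and Lemma 5, if $\delta>0$ is small, there is $\eta>0$ such that
$$\partial_t\Psi+L\Psi+\Gamma(\Psi)\le C-\eta\,t(1-t)(\mathcal E+\Lambda).$$
We have $e^\Psi=w$ at $t=0$ and at $t=1$. Itô's formula and Fatou's lemma therefore give
$$\mathbb E_x\Big[w(X_1)\exp\Big(\eta\int_0^1t(1-t)(\mathcal E+\Lambda)(X_t)\,dt\Big)\Big]\le e^Cw(x).$$
By (4) and (6), $\mathcal E+\Lambda\to\infty$ as $H\to\infty$, uniformly in $\varepsilon$. Let $\tau=\inf\{t:H(X_t)\le R\}$. For a large $R$ independent of $\varepsilon$, it follows that
$$\mathbb E_x[w(X_1);\tau>1]\le\tfrac12w(x).$$
The strong Markov property and (9) give $\mathbb E_x[w(X_1);\tau\le1]\le e^{C+\theta R}$. This proves the case $n=1$. Iteration at most doubles the additive constant. ∎

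## 4. A gradient estimate that is uniform in $c$

We use Bernstein's method with the twisted quadratic form of Hérau and Villani [Hé, V]. See [PR] for a related use of the maximum principle.

**Lemma 7.** Let $\mathcal Q=\{(\tau,y,\xi):-1\le\tau\le0,\ |y|\le1,\ |\xi|\le1\}$ and
$$\mathcal L=\partial_\tau+\xi\cdot\nabla_y-\mathsf a:\nabla^2_\xi-\mathsf b\cdot\nabla_\xi .$$
Suppose that $\mathsf a,\mathsf b$ are smooth and $\mathsf a\ge\frac12I$. Suppose also that $\mathsf a$, $\mathsf b$ and their derivatives $\nabla_y,\nabla_\xi,\nabla_\xi^2$ are bounded by $C_*$. Then every smooth solution of $\mathcal Lu=0$ on $\mathcal Q$ satisfies
$$\big(|\nabla_yu|+|\nabla_\xi u|+|\nabla_\xi^2u|\big)(0,0,0)\le C\sup_{\mathcal Q}|u|,$$
where $C$ depends only on $C_*$ and the dimension.

*Proof.* Denote derivative tensors by subscripts. Differentiating the equation gives
$$\mathcal Lu_\xi=-u_y+O(|u_\xi|+|u_{\xi\xi}|),\qquad \mathcal Lu_y=O(|u_\xi|+|u_{\xi\xi}|),$$
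$$\mathcal Lu_{\xi\xi}=O(|u_\xi|+|u_{\xi\xi}|+|u_{\xi y}|+|u_{\xi\xi\xi}|).$$
Fix a smooth $\zeta:\mathcal Q\to[0,1]$ with $\zeta(0,0,0)=1$ that vanishes near $\tau=-1$, $|y|=1$ and $|\xi|=1$. Set
$$x_1=\zeta|u_\xi|,\quad x_2=\zeta^2|u_{\xi\xi}|,\quad x_3=\zeta^3|u_y|,\quad x_4=\zeta^4|u_{\xi y}|,\quad s=x_1+x_2+x_3+x_4 .$$
We use the product rule $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf-2f_\xi\cdot\mathsf a g_\xi$. For $k\ge2$ we have $|\mathcal L\zeta^k|\le C\zeta^{k-2}$ and $|\nabla_\xi\zeta^k|\le C\zeta^{k-1}$. These give
$$\begin{aligned}
\zeta^2\mathcal L(u^2)&\le-x_1^2,\\
\zeta^2\mathcal L(\zeta^2|u_\xi|^2)&\le-x_2^2+Cx_1s,\\
\zeta^2\mathcal L(\zeta^4u_\xi\cdot u_y)&\le-x_3^2+C(x_1+x_2)s,\\
\zeta^2\mathcal L(\zeta^6|u_y|^2)&\le-x_4^2+Cx_3s,\\
\zeta^2\mathcal L(\zeta^4|u_{\xi\xi}|^2)&\le-\zeta^6|u_{\xi\xi\xi}|^2+Cx_2\big(s+\zeta^3|u_{\xi\xi\xi}|\big)\le Cx_2s .
\end{aligned}$$
For $M\ge1$ define
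$$\Phi=M^7u^2+M^3\zeta^2|u_\xi|^2+M\zeta^4u_\xi\cdot u_y+\zeta^6|u_y|^2+\zeta^4|u_{\xi\xi}|^2,$$
and let $E=M^7x_1^2+M^3x_2^2+Mx_3^2+x_4^2$. Then $\Phi\ge\frac12(x_1^2+x_2^2+x_3^2)$, and
$$\zeta^2\mathcal L\Phi\le-E+C(M^3x_1+Mx_2+x_3)s\le-(1-CM^{-1/2})E.$$
Fix $M$ large, so that $\mathcal L\Phi\le0$ wherever $\zeta>0$. For $\delta>0$, the function $\Phi-\delta\tau$ cannot attain its maximum over $\mathcal Q$ at a point where $\zeta>0$, since $\mathcal L(\Phi-\delta\tau)\ge0$ at such a maximum. Where $\zeta=0$ we have $\Phi=M^7u^2$. Letting $\delta\to0$ gives $\Phi\le M^7\sup u^2$. ∎

For $x=(q,p)$ let $\mathcal B(x)=\{(q',p'):|q'-q|\le\rho(q)/4,\ |p'-p|\le1\}$. On this set each $r_e$ changes by at most a factor $2$.

**Lemma 8.** Let $t_0>0$, and let $u$ be a smooth solution of $\partial_tu=L_\varepsilon u$ on $[t-t_0,t]\times\mathcal B(x)$. Under (H),
$$\big(|\nabla_qu|+|\nabla_pu|+|\nabla_p^2u|\big)(t,x)\le C_{t_0}\langle x\rangle^m\rho(q)^{-3\beta/2}\sup_{[t-t_0,t]\times\mathcal B(x)}|u| .$$
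Without (H), the same holds with a prefactor that is locally bounded in $x$, uniformly in $\varepsilon$.

*Proof.* Use $(q,v)$ as coordinates, and let $J=\nabla^2K$. Then
$$L=v\cdot\nabla_q+\mathsf a:\nabla_v^2+\mathsf b\cdot\nabla_v,\qquad \mathsf a=JDJ,\qquad \mathsf b=Lv .$$
Write $(q_0,v_0)$ for the point $x$, and $\rho=\rho(q_0)$. By (P), (4) and (H), there is $M=C\langle x\rangle^m\ge1$ such that, on $\mathcal B(x)$,
$$|v|+|J^{-1}|+|\mathsf a^{-1}|+|\mathsf a|+|\nabla_q\mathsf a|+|\nabla_v\mathsf a|+|\nabla_v^2\mathsf a|\le M,$$
$$|\mathsf b|+|\nabla_v\mathsf b|+|\nabla_v^2\mathsf b|+\rho|\nabla_q\mathsf b|\le M\rho^{-\beta}.$$
Without (H), these bounds hold with a locally bounded $M$, by smoothness. Since $J\ge M^{-1}I$, the set $\mathcal B(x)$ contains $\{|q-q_0|\le\rho/4,\ |v-v_0|\le1/M\}$.

Let $(Q,Y)$ solve $\dot Q=Y$, $\dot Y=\mathsf b(Q,Y)$, with value $(q_0,v_0)$ at time $0$. Put $\mathsf s=\mathsf a(q_0,v_0)^{1/2}$ and $\ell=\eta M^{-3}\rho^{\beta/2}$, where $\eta\le\sqrt{t_0}$ is a small constant. For $(\tau,y,\xi)\in\mathcal Q$ define
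$$q=Q(-\ell^2\tau)-\ell^3\mathsf sy,\qquad v=Y(-\ell^2\tau)+\ell\,\mathsf s\xi,\qquad\tilde u(\tau,y,\xi)=u(t+\ell^2\tau,q,v).$$
The bounds above and a continuity argument give
$$|q-q_0|\le2\eta M^{-5}\rho,\qquad|v-v_0|\le2\eta M^{-5/2},$$
so $\tilde u$ is well defined. By the chain rule, it solves the equation of Lemma 7 with coefficients
$$\tilde{\mathsf a}=\mathsf s^{-1}\mathsf a(q,v)\mathsf s^{-1},\qquad\tilde{\mathsf b}=\ell\,\mathsf s^{-1}\big(\mathsf b(q,v)-\mathsf b(Q,Y)\big).$$
We have $|\tilde{\mathsf a}-I|\le C\eta$, and the required derivatives of $\tilde{\mathsf a}$ are at most $CM^3\ell$. Also $\tilde{\mathsf b}(\tau,0,0)=0$, and
$$|\nabla_\xi\tilde{\mathsf b}|+|\nabla_\xi^2\tilde{\mathsf b}|\le CM^3\ell^2\rho^{-\beta}\le C,\qquad|\nabla_y\tilde{\mathsf b}|\le CM^2\ell^4\rho^{-\beta-1}\le C.$$
The last step uses $\beta\ge1$. So Lemma 7 applies. Returning to the variables $(q,p)$ costs a factor of at most $C\langle x\rangle^mM\ell^{-3}$. ∎

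## 5. Proof of Theorem 1

**Step 1: overlap of transition laws.** Let $\mathcal K\subset\mathbb X$ be compact. We show that there are an integer $T$ and a number $\alpha>0$ such that
$$\|P^\varepsilon_{T+1}(x,\cdot)-P^\varepsilon_{T+1}(x',\cdot)\|\le2-\alpha^2\qquad(x,x'\in\mathcal K,\ 0\le\varepsilon\le\varepsilon_0). \tag{12}$$
Fix $x_*=(q_*,0)\in\mathbb X$. Apply Lemma 8 to $P_tf$ with $|f|\le1$. This gives an open ball $O$ around $x_*$ such that $\|P_1^\varepsilon(z,\cdot)-P_1^\varepsilon(z',\cdot)\|\le1$ for all $z,z'\in O$ and all $\varepsilon$.

The positions of points of $\mathcal K$ can be joined to $q_*$ by smooth curves in $\mathcal O$ of uniformly bounded length. So, for a large integer $T$, each curve can be traversed during $[1,T]$, from rest to rest, with speed below $\varepsilon_0^{-1/2}$.

On $[0,1]$, starting from $(q,p)\in\mathcal K$, use the path $q+\zeta(t)v(p)$. Here $\zeta$ is smooth and uniformly small, vanishes near $1$, and satisfies $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta'|\le1$.

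Along the combined path set $p_i=\dot q_i/\sqrt{1-\varepsilon|\dot q_i|^2}$. Since $\sigma$ is invertible, this is a trajectory of the control system associated with (1), and it ends at $x_*$. By the support theorem [SV], applied after cutting off the coefficients away from the trajectory, the process stays in any tube around it with positive probability. Thus $P^\varepsilon_T(x,O)>0$.

This probability is lower semicontinuous in $(\varepsilon,x)$, so it has a positive minimum $\alpha$ on $[0,\varepsilon_0]\times\mathcal K$. Two independent copies are both in $O$ at time $T$ with probability at least $\alpha^2$. This gives (12).

**Step 2: part (a).** We follow Hairer and Mattingly [HaM]. Apply (12) with $\mathcal K=\{e^{\theta H_{\varepsilon_0}}\le8C_1\}$, which contains $\{w\le8C_1\}$ for every $\varepsilon$. Put $P=P_{T+1}$, $\eta=\alpha^2/(4C_1)$ and $s=w(x)+w(x')$. By Proposition 6,
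$$\|P(x,\cdot)-P(x',\cdot)\|_{1+\eta w}\le\begin{cases}2+\frac34\eta s,&s\ge8C_1,\\[2pt] 2-\frac12\alpha^2+\frac12\eta s,&s<8C_1.\end{cases}$$
In both cases the right side is at most $\vartheta(2+\eta s)$, for some $\vartheta<1$ independent of $\varepsilon$.

A nonzero signed measure $\nu$ of total mass zero can be written as
$$\nu=\nu_+(\mathbb X)^{-1}\iint(\delta_x-\delta_{x'})\,\nu_+(dx)\,\nu_-(dx').$$
Hence $\|\nu P\|_{1+\eta w}\le\vartheta\|\nu\|_{1+\eta w}$. Iterate, and use (9) for intermediate times. This proves (a).

Since $H_{\varepsilon_0}\le H_\varepsilon\le H_0$, we have $\sup_\varepsilon\pi_\varepsilon(w)<\infty$. Taking $\mu=\delta_x$ therefore gives
$$\int|h_t(x,y)-1|\,w(y)\,\pi(dy)\le Ce^{-\kappa t}w(x). \tag{13}$$
In particular the invariant probability measure is unique.

**Step 3: part (b).** By (10) and $\bar w=w$, inequality (13) also holds for the transposed kernel. Schur's test with the function $w$ gives (b).

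**Step 4: part (c).** Choose $R$ such that the set $\{\max_i|q_i|<R\}$ has $\pi$-measure at least $1/2$. Particle speeds are below $\varepsilon^{-1/2}$. So if $\max_i|q_i|>R$, the process is still outside this set at time $t=\sqrt\varepsilon(\max_i|q_i|-R)$. Then $1\le\|P_t(x,\cdot)-\pi\|\le M(x)e^{-\kappa t}$. For the remaining $x$, take $t=0$. ∎

## 6. Proof of Theorem 2

Let $\mathcal R=L_\varepsilon-L_0$. The singular force cancels in this difference:
$$\mathcal R=(v-p)\cdot\nabla_q+(D_\varepsilon-D_0):\nabla_p^2+(\operatorname{div}_pD_\varepsilon-D_\varepsilon v+D_0p)\cdot\nabla_p .$$
Let $\mathcal R^*$ be its formal adjoint in $L^2(\pi_0)$. Put $\chi_j=\chi(H_0/j)$ and
$$[u]=(1+|\nabla V|)|u|+|\nabla_qu|+|\nabla_pu|+|\nabla_p^2u| .$$
Note that $v-p$ does not depend on $q$, and that $[\chi_ju]\le C\langle p\rangle^2[u]$. By (P), there is $m_0$ such that, uniformly in $j\ge1$,
$$|\mathcal Ru|+|\mathcal R^*(\chi_ju)|\le C\varepsilon\langle p\rangle^{m_0}[u]. \tag{14}$$

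**Step 1: decay of derivatives.** There are $\kappa>0$ and a continuous function $\Theta=\bar\Theta\in L^1(\pi_0)$ with the following property. If $g$ is bounded, $\pi_\varepsilon(g)=0$ and $s\ge s_0>0$, then
$$\langle p\rangle^{m_0}[P^\varepsilon_sg]\le C_{s_0}e^{-\kappa s}\|g\|_\infty\Theta . \tag{15}$$

To prove this, use (13) with $\theta=1/2$, and call its rate $\kappa_1$. For every $\vartheta\in(0,1]$,
$$|P_s^\varepsilon g|\le\|g\|_\infty\min\big(1,Ce^{-\kappa_1s+H_0/2}\big)\le C\|g\|_\infty e^{-\vartheta\kappa_1s+\vartheta H_0/2}.$$
By (4), $H_0\le CH_0(x)$ on $\mathcal B(x)$. Given $\eta>0$, take $\vartheta$ small. Then Lemma 8 and (4) give (15) with
$$\Theta=\langle x\rangle^m\rho^{-3\beta/2}e^{\eta H_0}.$$

It remains to choose $\eta$ so that $\Theta\in L^1(\pi_0)$. If $\beta>1$, then $1/\rho$ is bounded by a constant times a power of $V$, so any $\eta<1$ works. If $\beta=1$, then by (5),
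$$\Theta e^{-H_0}\le C\rho^{(1-\eta)a-3/2}e^{-|x|/C}.$$
This is integrable when $(1-\eta)a+d>3/2$, which holds for small $\eta$ by our hypothesis.

**Step 2: a bound on the Newtonian density.** In the rest of this section, $h$ denotes the kernel for $\varepsilon=0$. Let $\mathcal K'\subset\mathbb X$ be a compact neighbourhood of $\mathcal K$, and let $s_0>0$. We claim that
$$h_s(x,y)\le C_{s_0}\quad\text{for }x\in\mathcal K,\ \text{ if } s\ge s_0\text{ or }y\notin\mathcal K'. \tag{16}$$

Let $\mathcal U=(s-s_0,s+s_0)\times\operatorname{int}\mathcal K'$. By hypoellipticity and the closed graph theorem, integrable distributional solutions of $\partial_tu=L_0u$ on $\mathcal U$ satisfy
$$\sup_{\mathcal K}|u(s,\cdot)|\le C\|u\|_{L^1(\mathcal U)}.$$
By translation invariance in time, $C$ does not depend on $s$. Apply this to $u(t,z)=h_t(z,y)$, for which $\int u(t,z)\pi_0(dz)=1$. This settles the case $s\ge s_0$.

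If $y\notin\mathcal K'$, then (10) gives
$$\int_{\mathcal K'}u(t,z)\pi_0(dz)=\mathbb P_{\bar y}(\bar X^0_t\in\mathcal K')\to0\qquad(t\to0).$$
So the extension of $u$ by zero to $t\le0$ is a distributional solution on $\mathbb R\times\operatorname{int}\mathcal K'$, and the same estimate applies. This proves (16). In particular,
$$P_s^0\Theta(x)\le\sup_{\mathcal K'}\Theta+C\pi_0(\Theta)\le C\qquad(s\ge0,\ x\in\mathcal K). \tag{17}$$

**Step 3: Duhamel's formula.** Fix $x\in\mathcal K$ and $f\in C_c^\infty(\mathbb X)$ with $|f|\le1$. Put
$$u_s=P^\varepsilon_sf-\pi_\varepsilon(f),\qquad g_s=h_s(x,\cdot)-1 .$$
Apply Itô's formula to $u_{t-s}(X_s^0)$, with initial law $\nu=\delta_x$ or $\nu=\pi_0$. For $0<\delta<t$ this gives
$$\nu(u_t)-\nu P^0_{t-\delta}(u_\delta)=\int_0^{t-\delta}\nu P_s^0(\mathcal Ru_{t-s})\,ds. \tag{18}$$
The localization is removed by dominated convergence, using $|u|\le2$, (14), (15) and (17).

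For $\nu=\pi_0$, formula (18) reads $\pi_0(u_t)-\pi_0(u_\delta)=\int_\delta^t\pi_0(\mathcal Ru_s)\,ds$. Also $\pi_0(u_t)\to0$ as $t\to\infty$. Hence, for $t\ge t_0$,
$$|\pi_0(u_t)|\le\int_t^\infty\pi_0(|\mathcal Ru_s|)\,ds\le C\varepsilon e^{-\kappa t}. \tag{19}$$
Subtracting the two versions of (18) gives
$$u_t(x)-\pi_0(g_{t-\delta}u_\delta)=\pi_0(u_t)+\int_0^{t-\delta}\pi_0(g_s\mathcal Ru_{t-s})\,ds. \tag{20}$$

Let $t\ge t_0$. For $s\le t/2$, the integrand is bounded in absolute value by $C\varepsilon e^{-\kappa t/2}$, by (14), (15) and (17).

For $s\ge t/2$ we move the derivatives onto $g_s$. By (10) and the semigroup property, $\bar g_s=P^0_{s-t_0/4}\,\bar g_{t_0/4}$. The function $\bar g_{t_0/4}$ has mean zero and is bounded by (16). So (15), with $\varepsilon=0$, gives $\langle p\rangle^{m_0}[g_s]\le Ce^{-\kappa s}\Theta$. By dominated convergence and (14),
$$|\pi_0(g_s\mathcal Ru_{t-s})|=\lim_{j\to\infty}\big|\pi_0\big(u_{t-s}\,\mathcal R^*(\chi_jg_s)\big)\big|\le C\varepsilon e^{-\kappa t/2}.$$
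The constant does not depend on $\delta$.

Since $\|P^\varepsilon_\delta f-f\|_\infty\le\delta\|L_\varepsilon f\|_\infty$, we have $\pi_0(g_{t-\delta}u_\delta)\to P^0_tf(x)-\pi_0(f)$ as $\delta\to0$. So (19) and (20) yield
$$\big|P_t^\varepsilon f(x)-\pi_\varepsilon(f)-P_t^0f(x)+\pi_0(f)\big|\le C\varepsilon(1+t)e^{-\kappa t/2}.$$
Taking the supremum over $f$ and decreasing $\kappa$ proves (2).

**Step 4: the equilibria.** We have the identity $k_0-k_\varepsilon=\varepsilon k_\varepsilon^2/2$. By dominated convergence,
$$\varepsilon^{-1}(e^{-K_\varepsilon}-e^{-K_0})\to\tfrac18\sum_i|p_i|^4e^{-K_0}\quad\text{in }L^1(dp).$$
Normalizing, and using $\pi_0(|p_i|^4)=d(d+2)$, gives (3). ∎

## 7. Proof of Theorem 3

Write $X^0=(q,p)$ and $\hat X=(\hat q,\hat p)=X^\varepsilon-X^0$. Constants may now depend on $T$ and on the starting point. By (9), $H^*=\sup_{t\le T}H_0(X^0_t)$ has an exponential tail. By (4), (6) and (9),
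$$\sup_\varepsilon\mathbb E\sup_{t\le T}|X_t^\varepsilon|^n<\infty\qquad\text{for all }n. \tag{21}$$

As in [HJ], we compare the two solutions through exponential integrability. The usual Gronwall factor would be $\exp\int|\nabla^2V|\,dt$, which our estimates do not control. A norm that varies along the path replaces $|\nabla^2V|$ by its square root, and a virial (Morawetz-type) estimate controls the result.

We prove (b) first, so assume (H) and $\beta>1$ in Steps 1–3.

**Step 1: exponential integrability.** Along $X^0$ put
$$\omega=\langle q\rangle^\lambda+\sum_er_e^{-(\beta+1)/2}\ge1,\qquad\Omega=\omega+|\dot\omega|/\omega+|p| .$$
We claim that
$$\mathbb E\exp\Big(n\int_0^T\Omega\,dt\Big)<\infty\qquad\text{for all }n. \tag{22}$$

Let $\alpha=\min(1,\beta-1)$. Apply Lemma 4 with $\phi(r)=2-(1+r^\alpha)^{-1}$, which satisfies $0\le r\phi'\le1\le\phi\le2$. Since $\nabla F(z)\ge\phi'(|z|)I$,
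$$L_0(p\cdot B)\ge\sum_e\Big(\phi'(r_e)|p_e|^2+\frac a2r_e^{-\beta}\Big)-C(\langle q\rangle^\lambda+|p|).$$
By (4), $\langle q\rangle^\lambda+|p|\le C(H^*)^\nu$, where $\nu=\max\big(\frac12,\frac\lambda{\lambda+1}\big)<1$. Itô's formula gives
$$\mathcal I:=\int_0^T\sum_e\big(\phi'(r_e)|p_e|^2+r_e^{-\beta}\big)dt\le C(H^*)^\nu+C\Big|\int_0^TB\cdot\sigma\,dW\Big| .$$
The stochastic integrand is bounded and $\nu<1$. So both terms on the right have all exponential moments.

For $r_e\le1$ we have $\phi'(r_e)\ge\alpha r_e^{\alpha-1}/4$. Since $1+\alpha\le\beta$,
$$\frac{|p_e|}{r_e}\le r_e^{\alpha-1}|p_e|^2+r_e^{-1-\alpha}\le C\phi'(r_e)|p_e|^2+r_e^{-\beta}.$$
Moreover $|\dot\omega|/\omega\le C|p|+C\sum_e|p_e|/r_e$ and $\omega\le C\langle q\rangle^\lambda+\sum_er_e^{-\beta}$. Hence $\int_0^T\Omega\,dt\le C\mathcal I+C(H^*)^\nu$, which proves (22).

By (4), the variables $\rho_*^{-1}:=\sup_{t\le T}\rho(q_t)^{-1}$ and $\sup_{t\le T}\omega$ also have all moments.

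**Step 2: comparison up to a stopping time.** Let
$$\tau=T\wedge\inf\{t:|\hat X_t|\ge\rho(q_t)/4\},\qquad\Delta=\sup_{t\le\tau}|\hat X_t| .$$
By (P), the coefficients of (1) at the point $X^\varepsilon$ differ from the Newtonian coefficients at the same point by at most $\varepsilon Y$, where $Y=C\langle p^\varepsilon\rangle^m$. For $t\le\tau$, (H) gives $|\nabla V(q^\varepsilon)-\nabla V(q)|\le C\omega^2|\hat q|$. Also $A$ and $A^{1/2}$ are Lipschitz. Thus, up to time $\tau$,
$$d\hat q=(\hat p+E_1)\,dt,\qquad d\hat p=E_2\,dt+E_3\,dW,$$
where
$$|E_1|\le\varepsilon Y,\qquad|E_2|\le C(\omega^2+|p|)|\hat q|+C|\hat p|+\varepsilon Y,\qquad|E_3|\le C|\hat q|+\varepsilon Y .$$

Let $\mathcal N=\omega^2|\hat q|^2+|\hat p|^2$. Its drift is
$$2\omega\dot\omega|\hat q|^2+2\omega^2\hat q\cdot(\hat p+E_1)+2\hat p\cdot E_2+|E_3|^2\le C_2\Omega\,\mathcal N+C\varepsilon^2\omega^2Y^2 .$$
Here we used $\omega^2|\hat q||\hat p|\le\omega\mathcal N$. Therefore $\tilde{\mathcal N}_t=\mathcal N_t\exp(-C_2\int_0^t\Omega)$ satisfies
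$$\tilde{\mathcal N}_{t\wedge\tau}\le C\varepsilon^2\int_0^T\omega^2Y^2ds+\mathcal M_{t\wedge\tau},\qquad d\langle\mathcal M\rangle\le C(\tilde{\mathcal N}^2+\varepsilon^4Y^4)\,dt,$$
for a local martingale $\mathcal M$.

For $n\ge2$, the function $\varphi(t)=\mathbb E\sup_{s\le t\wedge\tau}\tilde{\mathcal N}_s^n$ is finite, because $\mathcal N\le\omega^2$ up to time $\tau$. The Burkholder–Davis–Gundy inequality, (21) and Step 1 give
$$\varphi(t)\le C\varepsilon^{2n}+C\int_0^t\varphi(s)\,ds.$$
By Gronwall's lemma, $\varphi(T)\le C\varepsilon^{2n}$. By Cauchy–Schwarz and (22),
$$\mathbb E\Delta^n\le\varphi(T)^{1/2}\Big(\mathbb Ee^{nC_2\int_0^T\Omega}\Big)^{1/2}\le C\varepsilon^n .$$

**Step 3: removing the stopping time.** If $\tau=T$, then $\mathcal D_\varepsilon=\Delta$. If $\tau<T$, then $1\le4\Delta/\rho_*$. In both cases,
$$\mathcal D_\varepsilon\le\Delta\,(1+4\mathcal D_\varepsilon/\rho_*).$$
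By (21) and Step 1, all moments of the second factor are bounded uniformly in $\varepsilon$. Hölder's inequality proves (b).

**Step 4: the upper bounds in (a).** Now drop (H) and allow $\beta=1$. Repeat Step 2 with $\omega=1$, stopping also when $H_0(X^0)$ reaches $R$. Before this time, both processes stay in a fixed compact set on which the coefficients are Lipschitz. So $\Omega$ can be taken constant, and $\mathbb E\Delta^2\le C_R\varepsilon^2$.

Suppose that $M\varepsilon<\frac14\min_{\{H_0\le R\}}\rho$. Then $H^*<R$ and $\mathcal D_\varepsilon>M\varepsilon$ together imply $\Delta>M\varepsilon$. Hence
$$\limsup_{\varepsilon\to0}\mathbb P(\mathcal D_\varepsilon>M\varepsilon)\le Ce^{-R/2}+C_RM^{-2}.$$
Letting $M\to\infty$ and then $R\to\infty$ proves the bound in probability. In particular $\mathcal D_\varepsilon\to0$ in probability. By (21), it also converges to zero in every $L^n$.

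**Step 5: the lower bound in (a).** The position equations give
$$\frac1\varepsilon\Big(\hat q_1(t)-\int_0^t\hat p_1\,ds\Big)=-\int_0^t\frac{|p_1^\varepsilon|^2\,p_1^\varepsilon}{\gamma(p_1^\varepsilon)\,(1+\gamma(p_1^\varepsilon))}\,ds .$$
The left side has norm at most $(1+T)\mathcal D_\varepsilon/\varepsilon$. The right side converges in probability, uniformly in $t\le T$, to $-\frac12\int_0^t|p_1|^2p_1\,ds$. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\frac{\mathbb E\mathcal D_\varepsilon}\varepsilon\ge\frac1{2(1+T)}\,\mathbb E\sup_{t\le T}\Big|\int_0^t|p_1|^2p_1\,ds\Big| .$$
The right side is positive, because $p_1$ has nonzero quadratic variation and so is not identically zero. ∎

## References

[AT] A. Arnold, G. Toshpulatov, Trend to equilibrium and hypoelliptic regularity for the relativistic Fokker–Planck equation, *SIAM J. Math. Anal.* 57 (2025), 2911–2951.

[BDN] E. Baker, M. H. Duong, H. D. Nguyen, Asymptotic analysis for the generalized relativistic Langevin equation, arXiv:2603.15088.

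[C] S. Calogero, Exponential convergence to equilibrium for kinetic Fokker–Planck equations, *Comm. Partial Differential Equations* 37 (2012).

[CGP] Z.-Q. Chen, M. Grothaus, O. Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777.

[CHSG] E. Camrud, D. P. Herzog, G. Stoltz, M. Gordina, Weighted $L^2$-contractivity of Langevin dynamics with singular potentials, *Nonlinearity* 35 (2022), 998–1035.

[DH] J. Dunkel, P. Hänggi, Theory of relativistic Brownian motion: the (1+3)-dimensional case, *Phys. Rev. E* 72 (2005), 036106.

[DN] M. H. Duong, H. D. Nguyen, Trend to equilibrium and Newtonian limit for the relativistic Langevin equation with singular potentials, arXiv:2409.05645.

[DNT] M. H. Duong, H. D. Nguyen, W. Tao, Ergodicity and asymptotic limits for Langevin interacting systems with singular forces and multiplicative noises, arXiv:2601.04974.

[FC] J. A. Alcántara Félix, S. Calogero, Newtonian limit and trend to equilibrium for the relativistic Fokker–Planck equation, *J. Math. Phys.* 54 (2013).

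[HaM] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011), 109–117.

[Hé] F. Hérau, Short and long time behavior of the Fokker–Planck equation in a confining potential and applications, *J. Funct. Anal.* 244 (2007), 95–118.

[HeM] D. P. Herzog, J. C. Mattingly, Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials, *Comm. Pure Appl. Math.* 72 (2019), 2231–2255.

[HJ] M. Hutzenthaler, A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients, *Ann. Probab.* 48 (2020), 53–93.

[Hö] L. Hörmander, Hypoelliptic second order differential equations, *Acta Math.* 119 (1967), 147–171.

[IK] K. Ichihara, H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, *Z. Wahrsch. Verw. Gebiete* 30 (1974), 235–254; supplements and corrections, 39 (1977), 81–84.

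[LM] Y. Lu, J. C. Mattingly, Geometric ergodicity of Langevin dynamics with Coulomb interactions, *Nonlinearity* 33 (2020), 675–699.

[PR] A. Porretta, D. F. Redaelli, Hypocoercivity estimates via maximum principle in short and long time scales, arXiv:2611.26851.

[SV] D. W. Stroock, S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, *Proc. Sixth Berkeley Symp.* III (1972), 333–359.

[V] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).
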